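\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\dft}{\mathfrak d}
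\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spvek}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\sbvek}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\title[Port-Hamiltonian systems on Lipschitz domains]{Port-Hamiltonian systems on Lipschitz domains -- uniqueness and non-uniqueness under strictly dissipative boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider first-order port-Hamiltonian systems on multi-dimensional domains, with square integrable boundary ports and strictly dissipative boundary conditions. On intervals, and on smooth domains by the theory of {\sc Friedrichs}, {\sc Lax} and {\sc Phillips}, such data determine the dynamics. We show that this is false on Lipschitz domains. There is a symmetric system with constant coefficients and a uniformly noncharacteristic Lipschitz domain on which every strictly dissipative boundary value problem has different solutions with the same initial value, all with square integrable traces and nonincreasing energy. In contrast, if the symbol has constant rank, then weak and strong solutions coincide on every bounded Lipschitz domain. In this case we obtain a well-posed port-Hamiltonian system node for every bounded and coercive Hamiltonian density and every strictly dissipative boundary condition, local or not.
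\end{abstract}

\maketitle

\section{Introduction}

A port-Hamiltonian model consists of an operator which routes power, a Hamiltonian which measures the stored energy, and port variables which account for the power exchanged with the environment. One expects that these data, together with a dissipative termination of the ports, determine the motion. This article examines that expectation for the basic class of distributed systems,
\begin{equation}\label{eq:pde}
\tfrac{\partial}{\partial t}x(t,\xi)=\sum_{j=1}^dP_j\tfrac{\partial}{\partial\xi_j}\big(H(\xi)x(t,\xi)\big)+P_0(\xi)H(\xi)x(t,\xi),\qquad t\ge0,\ \xi\in\Omega\subset\R^d.
\end{equation}
Here $P_1,\dots,P_d\in\C^{m\times m}$ are Hermitian, $P_0$ is pointwise dissipative, and the Hamiltonian density $H$ is pointwise positive definite. Let $\nu$ be the outward normal on $\Gamma=\partial\Omega$, and split the boundary matrix $P_\nu=\sum_j\nu_jP_j=P_\nu^+-P_\nu^-$ into its positive and negative parts. The incoming and outgoing waves are $\gamma_\pm z=(P_\nu^\pm)^{1/2}z|_\Gamma$. For smooth solutions, the Hamiltonian $\calH(x)=\frac12\ip{Hx}{x}_{L^2}$ obeys
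\begin{equation}\label{eq:balance}
\tfrac{\mathrm d}{\mathrm dt}\calH(x(t))\le\tfrac12\|\gamma_+Hx(t)\|_{L^2(\Gamma)}^2-\tfrac12\|\gamma_-Hx(t)\|_{L^2(\Gamma)}^2.
\end{equation}
A \emph{strictly dissipative} boundary condition with input $u$ reads
\begin{equation}\label{eq:bc}
\gamma_+Hx(t)=\Theta\gamma_-Hx(t)+u(t),\qquad\|\Theta\|<1.
\end{equation}
This covers impedance conditions, and $\Theta=0$ just prescribes the incoming wave.

For $d=1$, such problems are settled by matrix criteria \cite{LZM05,JZ12}. The system node approach of {\sc Philipp}, {\sc Reis} and {\sc Schaller} \cite{PRS23} provides a solution theory in any dimension, once the underlying operator is known to be a \emph{dissipation node}. In several space dimensions, this property is checked there for individual equations. For the wave equation and Maxwell's equations see also \cite{KZ15,WS13}, and for systems with an off-diagonal block structure see \cite{Sk21}, where suitable trace spaces are constructed abstractly. It is natural to ask whether the one-dimensional theory extends to all of \eqref{eq:pde}\,\&\,\eqref{eq:bc} on Lipschitz domains, with ports in $L^2(\Gamma)$.

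The obstacle is a classical one. Duality produces \emph{weak} solutions, whereas \eqref{eq:balance} is only available for \emph{strong} solutions, that is, for limits of smooth functions. The two notions agree if $\Gamma$ and the boundary condition are sufficiently smooth and $P_\nu$ is invertible \cite{Fr58,LP60} or of constant rank \cite{Ra85}. Corners are treated under additional hypotheses in \cite{Sa62,HT13}. {\sc Halpern} and {\sc Rauch} \cite{HR17} prove that solutions with square integrable traces are unique at multihedral corners if the generator is elliptic. On Lipschitz domains, the identity of weak and strong traces is known for the curl \cite{BBCD97}; its version for partial traces was posed as a problem in \cite{WS13} and proved in \cite{SP23}. The well-known negative results \cite{Mo68,Os73,SS74} involve boundary conditions which are not strictly dissipative.

Our main result is that the answer to the above question is negative, even if $P_\nu$ is uniformly invertible (Theorem~\ref{thm:nonunique}). We construct real symmetric matrices $P_1,\dots,P_6\in\R^{12\times12}$ and a bounded Lipschitz domain in $\R^6$, whose normal takes only finitely many values, with the following property. For \emph{every} $H$, $P_0$ and $\Theta$, the problem \eqref{eq:pde}\,\&\,\eqref{eq:bc} is realized by at least two different well-posed port-Hamiltonian system nodes. Thus the Lax--Phillips theorem does not extend to Lipschitz boundaries, and the differential equation, the Hamiltonian and the ports do not determine the system. To our knowledge, this is the first example of non-uniqueness for a strictly dissipative noncharacteristic problem.

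Our second result shows that the standard physical models are not affected (Theorem~\ref{thm:rank}). If $\sum_j\eta_jP_j$ has the same rank for all $\eta\in\R^d\setminus\{0\}$, then weak equals strong on every bounded Lipschitz domain. Neither a block structure nor any regularity of $H$ or $\Theta$ is needed. Constant rank is exactly what the classical hypothesis on $P_\nu$ amounts to on a smooth bounded domain. The theorem contains the density result of \cite{BBCD97}, and it extends the uniqueness result of \cite{HR17}, for constant $P_j$, from corners to all Lipschitz domains.

The counterexample is an explicit chain of beams which spirals into a boundary point. Rays with infinitely many reflections at a corner go back to \cite{Os73,SS74}. Under a strictly dissipative condition, however, each reflection normally costs a fixed fraction of the energy. The new ingredient is a coupling through tangential derivatives which makes these losses summable. The positive result uses a one-sided average which coincides, on the boundary, with an average that contains only high frequencies. This is inspired by the use of resolvents in the theory of Cauchy integrals on Lipschitz graphs \cite{CMM82}, but no singular integral estimate is needed.

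Section~\ref{sec:prelim} collects the background on dissipation nodes and traces. Section~\ref{sec:main} is the main part. There we first construct realizations of \eqref{eq:pde}\,\&\,\eqref{eq:bc}, and then prove the two theorems. Section~\ref{sec:appl} contains applications.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Notation}

Inner products are linear in the first argument, and $\C_+$ is the open right half-plane. Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, i.e., it lies locally on one side of a Lipschitz graph. The surface measure on $\Gamma=\partial\Omega$ is $\mathrm dS$. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega;\C^m)$ or $L^2(\R^d;\C^m)$, and we add the subscript $\Gamma$ for those of $L^2(\Gamma;\C^m)$. The space of restrictions to $\Omega$ of functions in $C_c^\infty(\R^d;\C^m)$ is $\calD$. The letters $c,C$ denote positive constants which may change from line to line.

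For Hermitian $P_1,\dots,P_d\in\C^{m\times m}$ we set
\[
\calP=\sum_{j=1}^dP_j\partial_j,\qquad P(\eta)=\sum_{j=1}^d\eta_jP_j,\qquad P_\nu=P(\nu).
\]
We always assume the following gap condition:
\begin{equation}\label{eq:gap}
\text{there is $c>0$ such that, a.e.\ on $\Gamma$, all nonzero eigenvalues of $P_\nu$ have modulus $\ge c$.}
\end{equation}
Further, $H\in L^\infty(\Omega;\C^{m\times m})$ is pointwise Hermitian and positive definite with bounded inverse, and $P_0\in L^\infty(\Omega;\C^{m\times m})$ is pointwise dissipative.

\subsection{Port-Hamiltonian system nodes}

We recall the notions of \cite[Sec.~3]{PRS23} in the case needed here. The energetic space $\calX_h$ is $L^2(\Omega;\C^m)$ with the inner product $\ip{H\cdot}{\cdot}$. Its anti-dual $\calX_h^*$ is $L^2(\Omega;\C^m)$ with $\ip{H^{-1}\cdot}{\cdot}$, and the duality product is $\ip\cdot\cdot$. The Hilbert space $\calU$ is identified with its anti-dual.

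\begin{defn}[Dissipation node]\label{def:node}
A linear operator $M=\sbvek{F\&G}{K\&L}:\calX_h^*\times\calU\supset\dom M\to\calX_h\times\calU$ is a \emph{dissipation node} if
\begin{enumerate}[(a)]
\item $M$ is closed and dissipative;
\item $F\&G$, with domain $\dom M$, is closed;
\item every $u\in\calU$ occurs in some $\spvek zu\in\dom M$;
\item $\lambda H^{-1}-F$ has dense range for some $\lambda\in\C_+$, where $Fz=F\&G\spvek z0$.
\end{enumerate}
\end{defn}

By \cite[Sec.~3.3]{PRS23}, the equations
\begin{equation}\label{eq:node}
\dot x=F\&G\spvek{Hx}{u},\qquad y=-K\&L\spvek{Hx}{u}
\end{equation}
then define a system node in the sense of \cite{St05}, called a \emph{port-Hamiltonian system node}. Its main operator $FH$ generates a contractive semigroup on $\calX_h$. The system is \emph{well-posed} if, for some $T>0$, its classical trajectories satisfy
\[
\|x(T)\|+\|y\|_{L^2([0,T];\calU)}\le C\big(\|x(0)\|+\|u\|_{L^2([0,T];\calU)}\big).
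\]

\subsection{Square integrable traces}

\begin{defn}[Trace and defect form]\label{def:V}
The space $\calV$ consists of all $z\in L^2(\Omega;\C^m)$ with $\calP z\in L^2(\Omega;\C^m)$ for which there is $g\in L^2(\Gamma;\C^m)$ such that $g\in\ran P_\nu$ a.e.\ and
\begin{equation}\label{eq:trace}
\forall\,\varphi\in\calD:\qquad\ip{\calP z}{\varphi}+\ip{z}{\calP\varphi}=\ip{P_\nu g}{\varphi}_\Gamma.
\end{equation}
We write $\gamma z=g$ and $\|z\|_\calV^2=\|z\|^2+\|\calP z\|^2+\|\gamma z\|_\Gamma^2$. The \emph{defect form} is
\[
\dft(z,w)=\ip{\calP z}{w}+\ip{z}{\calP w}-\ip{P_\nu\gamma z}{\gamma w}_\Gamma,\qquad z,w\in\calV.
\]
\end{defn}

\begin{rem}[Traces]\label{rem:V}\
\begin{enumerate}[(a)]
\item Since $\calD|_\Gamma$ is dense in $L^2(\Gamma;\C^m)$, the function $g$ is unique, and $\calV$ is a Hilbert space. It contains $W^{1,2}(\Omega;\C^m)$, where $\gamma z$ is the orthogonal projection of $z|_\Gamma$ onto $\ran P_\nu$. If $P_\nu$ is invertible, then $\gamma z$ is the full trace.
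\item If $v$ and $f$ are the extensions of $z$ and $\calP z$ by zero, then \eqref{eq:trace} means that
\begin{equation}\label{eq:ext}
\calP v=f-(P_\nu\gamma z)\,\mathrm dS\quad\text{in the sense of distributions on }\R^d.
\end{equation}
\item The form $\dft$ is bounded and Hermitian. It vanishes if one argument belongs to $\calD$, and hence if one argument belongs to $W^{1,2}(\Omega;\C^m)$. The identity $\dft=0$ is Green's formula on $\calV$.
\item Let $\chi\in C_c^\infty(\R^d;\R)$ and $z,w\in\calV$. Then $\calP(\chi z)=\chi\calP z+P(\nabla\chi)z$, and \eqref{eq:trace} gives $\chi z\in\calV$ with $\gamma(\chi z)=\chi\gamma z$. Consequently, $\dft(\chi z,w)=\dft(z,\chi w)$.
\end{enumerate}
\end{rem}

The spaces of incoming and outgoing waves are
\[
\calU_\pm=\{g\in L^2(\Gamma;\C^m)\mid g\in\ran P_\nu^\pm\text{ a.e.}\},
\]
and we set $\gamma_\pm z=(P_\nu^\pm)^{1/2}\gamma z\in\calU_\pm$. By \eqref{eq:gap}, $\|\gamma z\|_\Gamma$ is equivalent to $\|\gamma_+z\|_\Gamma+\|\gamma_-z\|_\Gamma$. Moreover,
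\begin{equation}\label{eq:green}
\ip{\calP z}{w}+\ip{z}{\calP w}=\dft(z,w)+\ip{\gamma_+z}{\gamma_+w}_\Gamma-\ip{\gamma_-z}{\gamma_-w}_\Gamma.
\end{equation}

\section{Port-Hamiltonian system nodes with square integrable ports}\label{sec:main}

Fix a bounded operator $\Theta:\calU_-\to\calU_+$ with $\|\Theta\|<1$. For $z=Hx\in\calV$, the input and output are
\[
u(z)=\gamma_+z-\Theta\gamma_-z,\qquad y(z)=\tfrac12\big(\gamma_+z+\Theta\gamma_-z\big).
\]
We first show that \eqref{eq:pde}\,\&\,\eqref{eq:bc} always has a port-Hamiltonian realization, and that the defect form decides whether there is more than one.

\subsection{Realizations}

A subspace $\calW\subset\calV$ is \emph{nonpositive} if $\dft(z,z)\le0$ for all $z\in\calW$. By Zorn's lemma, every nonpositive subspace lies in a maximal one. A maximal nonpositive subspace is closed and contains $W^{1,2}(\Omega;\C^m)$, by Remark~\ref{rem:V}\,(c). The use of such subspaces follows {\sc Phillips} \cite{Ph59}; see also \cite{EGC07}. We define
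\[
M_\calW\spvek zu=\spvek{\calP z+P_0z}{-y(z)},\qquad\dom M_\calW=\big\{\spvek zu\in\calW\times\calU_+\ \big|\ u=u(z)\big\},
\]
and, for $\lambda\in\C_+$,
\[
\Lambda_\lambda:\calV\to L^2(\Omega;\C^m)\times\calU_+,\qquad\Lambda_\lambda z=\big(\lambda H^{-1}z-\calP z-P_0z,\ u(z)\big).
\]

\begin{prop}[Realizations]\label{prop:real}
Let $\calW\subset\calV$ be a maximal nonpositive subspace. Then the following holds:
\begin{enumerate}[(a)]
\item For all $\lambda\in\C_+$, the restriction of $\Lambda_\lambda$ to $\calW$ is an isomorphism onto $L^2(\Omega;\C^m)\times\calU_+$.
\item $M_\calW$ is a dissipation node on $(\calX_h,\calU_+)$, and the system \eqref{eq:node} is well-posed. Its classical trajectories satisfy \eqref{eq:balance} and
\begin{equation}\label{eq:wp}
\calH(x(T))+c\int_0^T\|\gamma Hx(t)\|_\Gamma^2\dd t\le\calH(x(0))+C\int_0^T\|u(t)\|_\Gamma^2\dd t.
\end{equation}
\item Different maximal nonpositive subspaces have different main operators.
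\item If $\dft=0$, then $\calW=\calV$, and $\calD$ is dense in $\calV$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z\in\calW$. By \eqref{eq:green} and $\|\gamma_+z\|_\Gamma\le\|u(z)\|_\Gamma+\|\Theta\|\,\|\gamma_-z\|_\Gamma$,
\begin{equation}\label{eq:apriori}
\Re\ip{\calP z+P_0z}{z}\le\tfrac12\|\gamma_+z\|_\Gamma^2-\tfrac12\|\gamma_-z\|_\Gamma^2\le C\|u(z)\|_\Gamma^2-c\|\gamma z\|_\Gamma^2.
\end{equation}

(a) Pairing the first component of $\Lambda_\lambda z$ with $z$ and using \eqref{eq:apriori}, we obtain $\|z\|_\calV\le C\|\Lambda_\lambda z\|$ on $\calW$. Thus $\Lambda_\lambda\calW$ is closed.

Suppose that $(w,g)$ is orthogonal to $\Lambda_\lambda\calD$. Test functions with compact support in $\Omega$ give $\calP w=-(\overline\lambda H^{-1}-P_0^*)w$. Hence, for all $z\in\calV$,
\begin{equation}\label{eq:orth}
\big\langle\Lambda_\lambda z,(w,g)\big\rangle=-\ip{\calP z}{w}-\ip{z}{\calP w}+\ip{\gamma_+z}{g}_\Gamma-\ip{\gamma_-z}{\Theta^*g}_\Gamma.
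\end{equation}
This vanishes for $z\in\calD$. In view of \eqref{eq:gap}, it follows that $w\in\calV$, $\gamma_+w=g$ and $\gamma_-w=\Theta^*g$. So the right-hand side of \eqref{eq:orth} equals $-\dft(z,w)$, and
\begin{equation}\label{eq:neg}
\dft(w,w)=2\Re\ip{\calP w}{w}-\|g\|_\Gamma^2+\|\Theta^*g\|_\Gamma^2\le-2\Re\lambda\,\ip{H^{-1}w}{w}.
\end{equation}
If $(w,g)$ is orthogonal to all of $\Lambda_\lambda\calW$, then $\dft(z,w)=0$ for $z\in\calW$. By \eqref{eq:neg}, $\calW+\C w$ is nonpositive. Maximality gives $w\in\calW$ and thus $\dft(w,w)=0$. Now \eqref{eq:neg} yields $w=0$, and $g=\gamma_+w=0$.

(b) We have $2\Re\ip{y(z)}{u(z)}_\Gamma=\|\gamma_+z\|_\Gamma^2-\|\Theta\gamma_-z\|_\Gamma^2$. Together with the first inequality in \eqref{eq:apriori}, this shows that $M_\calW$ is dissipative. By (a), the graph norms of $M_\calW$ and of its first row are both equivalent to $\|z\|_\calV$, so both operators are closed. The properties (c) and (d) in Definition~\ref{def:node} also follow from (a). Along a classical trajectory, $z=Hx$ satisfies $\frac{\mathrm d}{\mathrm dt}\calH(x)=\Re\ip{\calP z+P_0z}{z}$. Hence \eqref{eq:apriori} gives \eqref{eq:balance} and \eqref{eq:wp}. The latter implies well-posedness.

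(c) Let $\calW_0=\{z\in\calW\mid u(z)=0\}$. This space is determined by the main operator, so it suffices to show that $\calW_0+\calD$ is dense in $\calW$. Let $z\in\calW$ and $\varepsilon>0$. Since $u(\calD)$ is dense in $\calU_+$, there is $\varphi\in\calD$ with $\|u(z-\varphi)\|_\Gamma<\varepsilon$. By (a), there is $z'\in\calW$ with $u(z')=u(z-\varphi)$ and $\|z'\|_\calV\le C\varepsilon$. Then $z-\varphi-z'\in\calW_0$.

(d) Clearly $\calW=\calV$. By \eqref{eq:neg}, the orthogonal complement of $\Lambda_\lambda\calD$ is trivial. The claim follows from (a).
\end{proof}

\subsection{Symbols of constant rank}

We say that $\calP$ has \emph{constant rank} if the rank of $P(\eta)$ is the same for all $\eta\in\R^d\setminus\{0\}$. By compactness of the unit sphere, there is then $c_P>0$ such that
\begin{equation}\label{eq:cP}
\text{all nonzero eigenvalues of $P(\eta)$ have modulus at least $c_P|\eta|$.}
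\end{equation}
In particular, \eqref{eq:gap} holds on every Lipschitz domain.

\begin{thm}[Constant rank]\label{thm:rank}
Let $\calP$ have constant rank, and let $\Omega$ be a bounded Lipschitz domain. Then $\dft=0$, and $\calD$ is dense in $\calV$. For all $H$, $P_0$ and $\Theta$ as above, $M_\calV$ is a dissipation node, and the associated port-Hamiltonian system is well-posed.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:real} and polarization, it suffices to show that $\dft(z,z)=0$ for all $z\in\calV$.

\emph{Step 1:} We reduce the claim to a local estimate. Every point of $\overline\Omega$ has an open neighborhood $O$ such that, after a rotation,
\[
\Omega\cap O=\Omega_*\cap O,\qquad\Omega_*=\{(\xi',\xi_d)\in\R^d\mid\xi_d>\psi(\xi')\},
\]
with a Lipschitz function $\psi:\R^{d-1}\to\R$. For interior points, take a half-space. Let $\calV_O$ be the set of those $z\in\calV$ which vanish outside a compact subset of $O$. We will prove that
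\begin{equation}\label{eq:local}
\forall\,z\in\calV_O:\qquad|\Re\ip{\calP z}{z}|\le C\|\gamma z\|_\Gamma^2.
\end{equation}
Given this, all $z\in\calV_O$ and $\varphi\in C_c^\infty(O;\C^m)$ satisfy
\[
|\dft(z,z)|=|\dft(z-\varphi,z-\varphi)|\le C\|\gamma z-\gamma\varphi\|_\Gamma^2.
\]
The right-hand side can be made arbitrarily small, so $\dft(z,z)=0$. Now choose finitely many real smooth functions $\chi_i$, each compactly supported in such a set $O$, with $\sum_i\chi_i^2=1$ on $\overline\Omega$. Remark~\ref{rem:V}\,(d) gives $\dft(z,z)=\sum_i\dft(\chi_iz,\chi_iz)=0$ for all $z\in\calV$.

\emph{Step 2:} We enlarge the class of test functions. Fix $z\in\calV_O$, let $v,f$ be as in \eqref{eq:ext}, and regard $h=P_\nu\gamma z$ as a function on $\Gamma_*=\partial\Omega_*$. A function $w\in L^2(\R^d;\C^m)$ with $\partial_dw\in L^2$ is absolutely continuous on almost every vertical line. It therefore has a trace $\tr w$ on $\Gamma_*$, and
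\begin{equation}\label{eq:tr}
\|\tr w\|_{\Gamma_*}^2\le C\|w\|\,\|\partial_dw\|.
\end{equation}
If also $\calP w\in L^2$, then mollification in $\R^d$ together with \eqref{eq:trace} and \eqref{eq:tr} shows that
\begin{equation}\label{eq:test}
\ip fw+\ip{v}{\calP w}=\ip{h}{\tr w}_{\Gamma_*}.
\end{equation}

\emph{Step 3:} We construct test functions which approximate $v$. Choose a Schwartz function $\rho:\R\to\C$ such that
\[
t\mapsto\int_\R\rho(s)e^{ist}\dd s\ \text{ is supported in }[1,2],\qquad\text{and}\qquad\int_0^\infty\rho(s)\dd s=1.
\]
Any nonzero function with the first property has the second one after a suitable translation and normalization. For $N\ge1$, set
\[
E_Nv(\xi)=\int_\R\rho(s)\,v(\xi',\xi_d+s/N)\dd s,\qquad E_N^+v(\xi)=\int_0^\infty\rho(s)\,v(\xi',\xi_d+s/N)\dd s.
\]
These convolution operators commute with $\calP$ and are uniformly bounded on $L^2$. As $N\to\infty$, we have $E_N^+\to I$ strongly, and $E_N\to0$ strongly because $\int_\R\rho=0$. Integration by parts in $s$ shows that $\partial_dE_Nv$ and $\partial_dE_N^+v$ belong to $L^2$. Since $v=0$ below $\Gamma_*$, the functions $E_Nv$ and $E_N^+v$ agree below $\Gamma_*$. Therefore,
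\begin{equation}\label{eq:same}
\tr E_N^+v=\tr E_Nv.
\end{equation}
Applied to the measure $h\,\mathrm dS$, the operator $E_N$ gives the function
\[
E_N(h\,\mathrm dS)(\xi)=N\rho\big(N(\psi(\xi')-\xi_d)\big)\,h(\xi',\psi(\xi'))\sqrt{1+|\nabla\psi(\xi')|^2},
\]
whose $L^2$-norm is at most $CN^{1/2}\|h\|_{\Gamma_*}$. The function $E_N^+(h\,\mathrm dS)$ is given by the same formula below $\Gamma_*$, and it vanishes in $\Omega_*$.

Let $\Pi_0$ be the Fourier multiplier whose symbol is the orthogonal projection onto $\ker P(\eta)$. Then $\calP\Pi_0=0$. We define
\[
w_N=E_N^+v-\Pi_0E_Nv.
\]
We have $w_N\to v$ in $L^2$ and $\partial_dw_N\in L^2$. By \eqref{eq:ext}, $\calP w_N=E_N^+f-E_N^+(h\,\mathrm dS)\in L^2$.

\emph{Step 4:} We prove \eqref{eq:local}. By \eqref{eq:same}, $\tr w_N=\tr F_N$ with $F_N=(I-\Pi_0)E_Nv$. The Fourier transform of $F_N$ is supported in $\{N\le\eta_d\le2N\}$, and it is pointwise orthogonal to $\ker P(\eta)$. Thus \eqref{eq:cP} and \eqref{eq:ext} give
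\[
\|F_N\|\le\frac{\|\calP E_Nv\|}{c_PN}\le\frac CN\big(\|f\|+N^{1/2}\|h\|_{\Gamma_*}\big),\qquad\|\partial_dF_N\|\le2N\|F_N\|.
\]
From \eqref{eq:tr} we conclude that
\[
\|\tr w_N\|_{\Gamma_*}\le C\big(N^{-1/2}\|f\|+\|h\|_{\Gamma_*}\big).
\]
Since $E_N^+(h\,\mathrm dS)$ vanishes in $\Omega_*$, the identity \eqref{eq:test} becomes
\[
\ip{f}{w_N}+\ip{v}{E_N^+f}=\ip{h}{\tr w_N}_{\Gamma_*}.
\]
Letting $N\to\infty$, we obtain $2|\Re\ip fv|\le C\|h\|_{\Gamma_*}^2$, which is \eqref{eq:local}.
\end{proof}

\begin{rem}[Domains of class $C^1$]\label{rem:C1}
If $\Gamma$ is of class $C^1$, then $\nu$ is continuous and maps $\Gamma$ onto the unit sphere. The gap condition \eqref{eq:gap} then forces the rank of $P(\eta)$ to be locally constant, and hence constant. So on bounded $C^1$ domains, \eqref{eq:gap} always implies $\dft=0$. We show next that this fails on Lipschitz domains.
\end{rem}

\subsection{Non-uniqueness}

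\begin{thm}[Non-uniqueness]\label{thm:nonunique}
There are real symmetric matrices $P_1,\dots,P_6\in\R^{12\times12}$ and a bounded Lipschitz domain $\Omega\subset\R^6$ such that $\nu$ takes only finitely many values outside a null set, $P_\nu$ is invertible for each of these values, and $\dft(z,z)$ takes both signs on $\calV$. For all $H$, $P_0$ and $\Theta$ as above, the following holds:
\begin{enumerate}[(a)]
\item For every $\lambda\in\C_+$ there is $z\in\calV\setminus\{0\}$ with
\[
\lambda H^{-1}z=\calP z+P_0z,\qquad\gamma_+z=\Theta\gamma_-z.
\]
In particular, $M_\calV$ is not a dissipation node, and its main operator generates no strongly continuous semigroup.
\item There are two maximal nonpositive subspaces whose well-posed port-Hamiltonian system nodes have different semigroups.
\item There is an initial value $x_0$ with $Hx_0\in C_c^\infty(\Omega;\C^{12})$ for which \eqref{eq:pde}\,\&\,\eqref{eq:bc} with $u=0$ has two different solutions. Both satisfy $x\in C^1([0,\infty);\calX_h)$, $Hx\in C([0,\infty);\calV)$ and \eqref{eq:balance}.
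\item The closure of $(\calP+P_0)H$, defined on those $x$ with $Hx\in W^{1,2}(\Omega;\C^{12})$ and $u(Hx)=0$, is not maximal dissipative in $\calX_h$.
\end{enumerate}
\end{thm}

We begin with the symbol. The components of $z\in\C^{12}$ are denoted by $s_1,\dots,s_6,b_1,\dots,b_6$. The indices of $s_k$, $b_k$, $\xi_k$, $\eta_k$, $\partial_k$ and of the unit vectors $e_k$ are read modulo $6$. Let $P(\eta)$ be the real symmetric matrix with
\begin{equation}\label{eq:symbol}
z^\top P(\eta)z=2\sum_{k=1}^6\big(\eta_k\,s_kb_k+\eta_{k+4}\,s_ks_{k+1}\big).
\end{equation}
With respect to the splitting $(s,b)$, its lower right block is zero and both off-diagonal blocks equal $\operatorname{diag}(\eta_1,\dots,\eta_6)$. Hence
\begin{equation}\label{eq:det}
\det P(\eta)=(\eta_1\cdots\eta_6)^2.
\end{equation}
The equation $\calP z=0$ reads
\begin{equation}\label{eq:system}
\partial_ks_k=0,\qquad\partial_kb_k+\partial_{k+3}s_{k-1}+\partial_{k+4}s_{k+1}=0,\qquad k=1,\dots,6.
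\end{equation}

Next we construct the beams. For integers $n\ge1$, which are \emph{not} reduced modulo $6$ in the following quantities, set
\begin{gather*}
w_n=2^{-n^2},\qquad\varepsilon_n=2^{3-n},\qquad\delta_n=\frac{w_{n+6}}{w_{n+1}}=2^{-10n-35},\qquad R_n=\prod_{k=n+1}^{n+5}[w_k,2w_k],\\
\alpha_n=\big(\varepsilon_n/|R_n|\big)^{1/2},\qquad\beta_n=\big(\varepsilon_n|R_n|\big)^{-1/2}.
\end{gather*}
Here $|R_n|$ is the five-dimensional volume. We have $|R_{n+1}|=\delta_n|R_n|$ and
\[
\varepsilon_n\varepsilon_{n+1}=2^{5-2n}=\frac{w_{n+4}^2}{w_{n+1}w_{n+6}}.
\]
These identities give
\begin{equation}\label{eq:amp}
\frac{\beta_{n+1}}{w_{n+1}}=\frac{\alpha_n}{w_{n+4}},\qquad\frac{\beta_{n-1}}{w_{n+5}}=\frac{\alpha_n}{w_{n+3}}.
\end{equation}
Fix $\phi\in C_c^\infty((1,2);\R)$ with $\int\phi'^2=1$. For distinct $i,j\in\{1,\dots,5\}$ and $t\in\R^5$, let
\[
V_{ij}(t)=\phi''(t_i)\,\phi(t_j)\prod_{l\ne i,j}\phi'(t_l).
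\]
We write
\[
\xi^{(n)}=(\xi_{n+1},\dots,\xi_{n+5}),\qquad t^{(n)}=\Big(\frac{\xi_{n+1}}{w_{n+1}},\dots,\frac{\xi_{n+5}}{w_{n+5}}\Big).
\]
For $n\ge3$, the \emph{$n$th beam} $z_n:\R^6\to\R^{12}$ has the four components
\begin{equation}\label{eq:beam}
\begin{aligned}
s_n&=\alpha_nV_{54}(t^{(n)}),&\qquad b_n&=\beta_nV_{45}(t^{(n)}),\\
b_{n+1}&=-\beta_{n+1}V_{51}(t^{(n)}),&\qquad b_{n-1}&=-\beta_{n-1}V_{34}(t^{(n)}),
\end{aligned}
\end{equation}
and its other components are zero. It is smooth, independent of $\xi_n$, and supported in the interior of the cylinder $\{\xi^{(n)}\in R_n\}$.

\begin{lem}[Beams]\label{lem:beam}
With constants depending only on $\phi$, the following holds:
\begin{enumerate}[(a)]
\item $\calP z_n=0$ in $\R^6$.
\item The components $b_n$ and $b_{n+1}$ of $z_n+z_{n+1}$ vanish on the hyperplane $\xi_n=\delta_n\xi_{n+1}$.
\item The components of $z_n$ satisfy $\int_{R_n}s_nb_n\dd\xi^{(n)}=1$ and $\int_{R_n}s_n^2\dd\xi^{(n)}=C\varepsilon_n$. Further, $|R_n|\sup|z_n|^2\le C\,2^{11n}$.
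\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $z_n$ does not depend on $\xi_n$, only two equations in \eqref{eq:system} are nontrivial, namely
\[
\partial_{n+1}b_{n+1}+\partial_{n+4}s_n=0,\qquad\partial_{n+5}b_{n-1}+\partial_{n+3}s_n=0.
\]
They follow from \eqref{eq:amp} and the identities $\partial_{t_1}V_{51}=\partial_{t_4}V_{54}$ and $\partial_{t_5}V_{34}=\partial_{t_3}V_{54}$.

(b) On this hyperplane, $\xi_{n+6}/w_{n+6}=\xi_{n+1}/w_{n+1}$. So if $t^{(n)}=(t_1,\dots,t_5)$, then $t^{(n+1)}=(t_2,t_3,t_4,t_5,t_1)$. The components $b_n$ and $b_{n+1}$ of $z_{n+1}$ are therefore
\[
-\beta_nV_{34}(t^{(n+1)})=-\beta_nV_{45}(t^{(n)}),\qquad\beta_{n+1}V_{45}(t^{(n+1)})=\beta_{n+1}V_{51}(t^{(n)}).
\]
They cancel the corresponding components of $z_n$.

(c) We have $\alpha_n\beta_n|R_n|=1$ and $\int V_{54}V_{45}=(\int\phi\phi'')^2(\int\phi'^2)^3=1$. Further, $\alpha_n^2|R_n|=\varepsilon_n$. The largest amplitude in \eqref{eq:beam} is $\beta_{n+1}$, and $\beta_{n+1}^2|R_n|=(\varepsilon_{n+1}\delta_n)^{-1}=2^{11n+33}$.
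\end{proof}

Thus all beams carry the same power, which is the product of a small component $s_n$ and a big component $b_n$. At the mirror $\xi_n=\delta_n\xi_{n+1}$, the $n$th beam is turned into the next one. There the big components which enter the trace cancel, so the boundary only sees the small ones.

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
Let $\kappa=1/10$, and let $n_0\ge4$ be an integer which will be fixed in Step~2.

\emph{Step 1:} We replace the mirrors by staircases. Choose six functions $\sigma_k:\R\to\R$, with $k$ read modulo $6$, which have the following properties. They are Lipschitz, vanish on $(-\infty,0]$, and are piecewise affine with slopes in $\{0,2\kappa\}$. Their kinks accumulate only at $0$. For $n\ge n_0-1$,
\begin{equation}\label{eq:sigma}
\sigma_n(w_{n+1})=w_{n+6},\qquad\sigma_n(2w_{n+1})=2w_{n+6}.
\end{equation}
This is possible because the mean slopes between consecutive prescribed points lie in $(0,2\kappa)$. By using fine steps, we can also make $\sigma_n$ as close as we wish to $y\mapsto\delta_ny$ on $[w_{n+1},2w_{n+1}]$. Set
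\begin{align*}
\Omega_1&=\{\xi\in\R^6\mid\xi_k>\sigma_k(\xi_{k+1})\text{ for }k=1,\dots,6\},\\
\Gamma_n&=\{\xi\in\R^6\mid\xi^{(n)}\in R_n,\ \xi_n=\sigma_n(\xi_{n+1})\},\qquad n\ge n_0-1.
\end{align*}
In view of Lemma~\ref{lem:beam}\,(b), we may assume that, for $n\ge n_0$,
\begin{equation}\label{eq:smallb}
\text{the components of $z_n+z_{n+1}$ satisfy }\ b_n^2+b_{n+1}^2\le\varepsilon_n\ \text{ on }\Gamma_n.
\end{equation}

We locate the beams in $\Omega_1$. For $k\ge n_0-1$, monotonicity and \eqref{eq:sigma} show that
\begin{equation}\label{eq:inactive}
\xi_k\ge w_k\ \text{ and }\ \xi_{k+1}\le2w_{k+1}\quad\Longrightarrow\quad\xi_k>2w_{k+6}\ge\sigma_k(\xi_{k+1}).
\end{equation}
On $\Gamma_n$ we have $\xi_k\in[w_k,2w_k]$ for $k=n+1,\dots,n+6$. Hence the sets $\Gamma_n$ are pairwise disjoint subsets of $\partial\Omega_1$. By \eqref{eq:inactive}, exactly one of the six defining inequalities of $\Omega_1$ is an equality on $\Gamma_n$.

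Now let $n\ge n_0$ and $\xi\in\supp z_n$. By \eqref{eq:inactive}, the inequalities with $k=n+1,\dots,n+4$ hold strictly. Equality for $k=n$ means $\xi\in\Gamma_n$. Equality for $k=n-1$ reads $\xi_{n+5}=\sigma_{n-1}(\xi_n)$. As $\xi_{n+5}\in(w_{n+5},2w_{n+5})$, it forces $\xi_n\in(w_n,2w_n)$ and so $\xi\in\Gamma_{n-1}$. Consequently,
\begin{equation}\label{eq:supp}
\supp z_n\cap\partial\Omega_1\subset\Gamma_{n-1}\cup\Gamma_n,\qquad\supp z_n\cap\overline{\Omega_1}\subset[0,2w_n]^6.
\end{equation}

\emph{Step 2:} We sum the beams. On $\overline{\Omega_1}\setminus\{0\}$, let $z=\sum_{n\ge n_0}z_n$. This sum is locally finite by \eqref{eq:supp}. It converges in $L^2(\Omega_1;\C^{12})$, since Lemma~\ref{lem:beam}\,(c) gives
\[
\|z_n\|_{L^2(\Omega_1)}^2\le2w_n|R_n|\sup|z_n|^2\le C\,2^{11n-n^2}.
\]
We have $z=z_{n_0}$ on $\Gamma_{n_0-1}$, and $z=z_n+z_{n+1}$ on $\Gamma_n$ for $n\ge n_0$.

Parametrize $\Gamma_n$ by $\xi^{(n)}\in R_n$. The outward normal of $\Omega_1$ times the surface measure is then $\mathbf n\dd\xi^{(n)}$, where $\mathbf n=-e_n+\sigma_n'e_{n+1}$. The terms $\eta_{k+4}s_ks_{k+1}$ in \eqref{eq:symbol} with $k+4\in\{n,n+1\}$ only involve $s_{n+2}$, $s_{n+3}$ and $s_{n+4}$. These components of $z$ vanish on $\Gamma_n$. Therefore, on $\Gamma_n$,
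\begin{equation}\label{eq:onmirror}
\begin{aligned}
|P(\mathbf n)z|^2&=s_n^2+b_n^2+\sigma_n'^2\,(s_{n+1}^2+b_{n+1}^2),\\
z^\top P(\mathbf n)z&=-2s_nb_n+2\sigma_n'\,s_{n+1}b_{n+1}.
\end{aligned}
\end{equation}
For every continuous function $G$ of $\xi^{(n+1)}$, the substitution $\xi_n=\sigma_n(\xi_{n+1})$ gives
\begin{equation}\label{eq:subst}
\int_{\Gamma_n}\sigma_n'\,G\dd\xi^{(n)}=\int_{R_{n+1}}G\dd\xi^{(n+1)}.
\end{equation}
Since $0\le\sigma_n'\le1$, we conclude from Lemma~\ref{lem:beam}\,(c) and \eqref{eq:smallb} that
\begin{equation}\label{eq:smalltrace}
\int_{\Gamma_n}|P(\mathbf n)z|^2+|z^\top P(\mathbf n)z|\dd\xi^{(n)}\le C\varepsilon_n,\qquad n\ge n_0,
\end{equation}
where $C$ depends only on $\phi$. On $\Gamma_{n_0-1}$ the component $s_{n_0-1}$ vanishes. So \eqref{eq:onmirror}, \eqref{eq:subst} and Lemma~\ref{lem:beam}\,(c) show that the integral of $z^\top P(\mathbf n)z$ over this mirror equals $2$. We now fix $n_0$ so large that
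\begin{equation}\label{eq:flux}
\sum_{n\ge n_0-1}\int_{\Gamma_n}z^\top P(\mathbf n)z\dd\xi^{(n)}\ge2-C\sum_{n\ge n_0}\varepsilon_n\ge1.
\end{equation}

Finally, in the sense of distributions on $\R^6$,
\begin{equation}\label{eq:dist}
\calP(1_{\Omega_1}z)=-\sum_{n\ge n_0-1}P(\mathbf n)z\dd\xi^{(n)}\big|_{\Gamma_n}.
\end{equation}
Indeed, apply the divergence theorem to $\sum_{n=n_0}^Nz_n$, using Lemma~\ref{lem:beam}\,(a) and \eqref{eq:supp}. This produces the terms with $n<N$ in \eqref{eq:dist} and one further measure on $\Gamma_N$. The mass of the latter is at most
\[
C|R_N|\sup|z_N|\le C\big(2^{11N}|R_N|\big)^{1/2},
\]
which tends to zero. The series in \eqref{eq:dist} converges in total variation by \eqref{eq:smalltrace}.

\emph{Step 3:} We construct a noncharacteristic domain. Let $k\in\{1,\dots,6\}$. From the space $\R^5$ of the variables $\xi^{(k)}$, remove the boundaries of the boxes $R_n$ with $n\equiv k$ and $n\ge n_0-1$. Remove also the hyperplanes on which $\xi_{k+1}$ is zero or a kink of $\sigma_k$. What remains is open and has full measure. By Vitali's covering theorem, it can be covered up to a null set by countably many disjoint closed $\ell^1$-balls $Q$ contained in it. We take their radii to be at most $1$, and at most $r_n$ if $Q\subset R_n$. The numbers $r_n>0$ are specified in Step~4. Define
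\[
\zeta_k(y)=\kappa\big(r-\|y-y_0\|_1\big)\quad\text{on the ball $Q$ with center $y_0$ and radius $r$},
\]
and $\zeta_k=0$ elsewhere. Then $0\le\zeta_k\le\kappa$, the function $\zeta_k$ is Lipschitz, and each of its five partial derivatives equals $\pm\kappa$ almost everywhere. Set
\[
\Psi_k(\xi)=\xi_k-\sigma_k(\xi_{k+1})+\zeta_k(\xi^{(k)}),\qquad\Omega=\{\xi\in\R^6\mid0<\Psi_k(\xi)<1\text{ for }k=1,\dots,6\}.
\]
The map $\Psi-I$ has Lipschitz constant at most $7\kappa<1$ in the maximum norm. Hence $\Psi$ is a bi-Lipschitz homeomorphism of $\R^6$, and $\Omega$ is a bounded domain.

At a boundary point, let $p_k=1$ if $\Psi_k=0$, $p_k=-1$ if $\Psi_k=1$, and $p_k=0$ otherwise. Whenever $p_k\ne0$, the function $p_k\Psi_k$ increases strictly along every direction $p'$ with $\|p'-p\|_\infty<1/10$, because $0.9-0.7\cdot1.1>0$. This cone condition shows that $\Omega$ is a Lipschitz domain. The same argument applies locally to $\Omega_1$.

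The boundary $\Gamma$ is contained in the twelve Lipschitz graphs $\{\Psi_k=0\}$ and $\{\Psi_k=1\}$. So $\nu$ is almost everywhere parallel to one of the finitely many vectors
\[
e_k-\sigma e_{k+1}+\kappa\sum_{l\ne k}\pm e_l,\qquad\sigma\in\{0,2\kappa\}.
\]
None of their entries is zero. By \eqref{eq:det}, $P_\nu$ is invertible.

\emph{Step 4:} We extend $z$ to $\Omega$ and compute its defect. By \eqref{eq:supp}, the part of $\Omega_1$ where $z\ne0$ is contained in $\Omega$. For a ball $Q\subset R_n$ from Step~3, consider the open pyramid
\[
T_Q=\big\{\xi\ \big|\ \xi^{(n)}\in Q,\ \ \sigma_n(\xi_{n+1})-\zeta_n(\xi^{(n)})<\xi_n<\sigma_n(\xi_{n+1})\big\}.
\]
By \eqref{eq:inactive}, the five defining inequalities of $\Omega_1$ with $k\not\equiv n$ hold strictly on $\overline{T_Q}$. Hence the pyramids are pairwise disjoint subsets of $\Omega\setminus\overline{\Omega_1}$, and their lateral surfaces lie in $\Gamma$. Their bases cover $\bigcup_n\Gamma_n$ up to a null set.

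On the base of $T_Q$, the vector $\mathbf n$ is constant. Let $\Pi_Q$ be the orthogonal projection onto $\ran P(\mathbf n)$. For $\xi\in\overline{T_Q}$, let $\xi^*$ be the point of $\Gamma_n$ with the same coordinates $\xi^{(n)}$, and set $z_Q(\xi)=\Pi_Qz(\xi^*)$. This function is smooth. As $\mathbf n$ takes only twelve values, $|\Pi_Qz|\le C|P(\mathbf n)z|$. Therefore,
\begin{equation}\label{eq:pyr}
\int_{T_Q}|z_Q|^2\dd\xi+\int_{\partial T_Q}|z_Q|^2\dd S\le C\int_Q|P(\mathbf n)z(\xi^*)|^2\dd\xi^{(n)}.
\end{equation}
Moreover, $|\calP z_Q|\le C_n$ on $T_Q$, where $C_n$ depends only on the beams adjacent to $\Gamma_n$. The pyramids over $\Gamma_n$ have total volume at most $r_n$. We choose $r_n$ with $C_n^2r_n\le2^{-n}$.

Now define
\[
\widetilde z=1_{\Omega_1}z+\sum_Q1_{T_Q}z_Q,
\]
where the sum runs over all balls contained in one of the boxes $R_n$, $n\ge n_0-1$. By \eqref{eq:smalltrace} and \eqref{eq:pyr}, $\widetilde z$ is square integrable, and it vanishes outside $\Omega$. We compute $\calP(1_{T_Q}z_Q)$ by the divergence theorem. The outward normal of $T_Q$ on its base points in the direction $-\mathbf n$, and $P(\mathbf n)z_Q=P(\mathbf n)z$ there. So the base terms cancel \eqref{eq:dist}, and we are left with
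\[
\calP\widetilde z=\sum_Q1_{T_Q}\calP z_Q-P_\nu g\,\mathrm dS\quad\text{on }\R^6.
\]
Here $g=z_Q$ on the lateral surface of $T_Q$, and $g=0$ on the rest of $\Gamma$. The sum is square integrable by the choice of $r_n$, and $g\in L^2(\Gamma;\C^{12})$ by \eqref{eq:smalltrace} and \eqref{eq:pyr}. Comparing with \eqref{eq:ext}, we see that $\widetilde z\in\calV$ and $\gamma\widetilde z=g$.

On the base of $T_Q$ we have $z_Q^\top P(\mathbf n)z_Q=z^\top P(\mathbf n)z$. The classical Green formula in each pyramid and \eqref{eq:flux} now give
\[
\dft(\widetilde z,\widetilde z)=\sum_Q\Big(2\int_{T_Q}z_Q^\top\calP z_Q\dd\xi-\int_{\partial T_Q\cap\Gamma}z_Q^\top P_\nu z_Q\dd S\Big)=-\sum_{n\ge n_0-1}\int_{\Gamma_n}z^\top P(\mathbf n)z\dd\xi^{(n)}\le-1.
\]
Let $J$ be the diagonal matrix which multiplies $s_k$ by $(-1)^k$ and $b_k$ by $(-1)^{k+1}$. By \eqref{eq:symbol}, $JP_jJ=-P_j$ for all $j$. Thus $z_+:=J\widetilde z$ belongs to $\calV$, and $\dft(z_+,z_+)=-\dft(\widetilde z,\widetilde z)\ge1$.

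\emph{Step 5:} We deduce (a)--(d). Let $\calW$ be a maximal nonpositive subspace and $\lambda\in\C_+$. By Proposition~\ref{prop:real}\,(a), there is $z'\in\calW$ with $\Lambda_\lambda z'=\Lambda_\lambda z_+$. Since $z_+\notin\calW$, the difference $z_+-z'$ is a nonzero element of $\ker\Lambda_\lambda$. Hence every $\lambda\in\C_+$ is an eigenvalue of the main operator of $M_\calV$, which proves (a).

The real quadratic polynomial $\tau\mapsto\dft(z_++\tau\widetilde z,z_++\tau\widetilde z)$ is positive at zero and has a negative leading coefficient. So it has two distinct real roots $\tau_1,\tau_2$. Let $\calW_i$ be a maximal nonpositive subspace containing $z_++\tau_i\widetilde z$. Then $\calW_1\ne\calW_2$, for otherwise this subspace would contain $z_+$. Proposition~\ref{prop:real}\,(b),(c) now gives (b).

The space $H^{-1}C_c^\infty(\Omega;\C^{12})$ is dense in $\calX_h$ and lies in the domains of both generators. So the two semigroups differ on one of its elements $x_0$, and the two orbits of $x_0$ are classical trajectories. This proves (c). The closure in (d) is a restriction of both generators, which are dissipative and distinct. Hence it is not maximal dissipative.
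\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Pointwise boundary conditions}

For constant rank symbols, the generation of a semigroup can be checked by linear algebra, as in one space dimension.

\begin{cor}[Matrix criterion]\label{cor:matrix}
Let $\calP$ have constant rank $r>0$, and let $\Omega$ be a bounded Lipschitz domain. Let $\calS(\xi)\subset\ran P_\nu(\xi)$, $\xi\in\Gamma$, be a measurable family of subspaces of dimension $r/2$. Assume that, for some $c>0$ and almost all $\xi\in\Gamma$,
\[
\forall\,q\in\calS(\xi):\qquad q^*P_\nu(\xi)q\le-c|q|^2.
\]
Then $(\calP+P_0)H$, defined on those $x$ with $Hx\in\calV$ and $\gamma Hx\in\calS$ a.e., generates a contractive semigroup on $\calX_h$.
\end{cor}

\begin{proof}
The number of negative eigenvalues of $P(\eta)$ is constant on the unit sphere. Since $P(-\eta)=-P(\eta)$, it equals $r/2$. For $q\in\calS(\xi)$ and $q_\pm=(P_\nu^\pm)^{1/2}q$, we have
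\[
|q_+|^2\le|q_-|^2-c|q|^2\le\big(1-c/\|P_\nu\|_{L^\infty}\big)|q_-|^2.
\]
So $q\mapsto q_-$ is injective, and by dimension it maps $\calS(\xi)$ onto $\ran P_\nu^-(\xi)$. The formula $\Theta(\xi)q_-=q_+$ defines a measurable multiplication operator with $\|\Theta\|<1$. The boundary condition is equivalent to $u(Hx)=0$, and Theorem~\ref{thm:rank} applies.
\end{proof}

\subsection{Systems with a rotation invariant structure}

Suppose that for every rotation $R$ of $\R^d$ there is a unitary matrix $U_R$ with $P(R\eta)=U_RP(\eta)U_R^*$. Then $\calP$ has constant rank. This is the case for acoustics, Maxwell's equations, linear elasticity, the Mindlin plate and the Dirac equation. It is also the case for the spherical harmonics approximations of radiative transfer of any order. Anisotropy and inhomogeneity of the material only enter through $H$, so they are not restricted. For all these models, Theorem~\ref{thm:rank} yields well-posed port-Hamiltonian system nodes with ports in $L^2(\Gamma)$ on every bounded Lipschitz domain. For the first two, this recovers results of the type obtained in \cite{KZ15,WS13}.

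\subsection{Lossy interconnection}

Consider finitely many constant rank systems, each on its own bounded Lipschitz domain. Let $\calV$ and $\calU_\pm$ now be the orthogonal sums of the individual spaces, and let $\Theta:\calU_-\to\calU_+$ be any operator with $\|\Theta\|<1$. It may route outgoing waves of one system to the incoming waves of another, also nonlocally. The defect form of the sum vanishes by Theorem~\ref{thm:rank}, and the proof of Proposition~\ref{prop:real} applies without change. Hence every such network is a well-posed port-Hamiltonian system node. No compatibility between the trace spaces of the subsystems is needed.

\subsection{Weak and strong traces for block systems}

If we order the components in \eqref{eq:symbol} according to the two eigenspaces of $J$, then $P(\eta)$ becomes block off-diagonal. The system in Theorem~\ref{thm:nonunique} therefore belongs to the class considered in \cite{Sk21}. Since $\dft\ne0$, smooth functions are not dense in $\calV$. So the distinction between weak and strong $L^2$-traces, which was pointed out in \cite{WS13} and shown to be absent for the curl in \cite{BBCD97,SP23}, is genuine in that class. A realization of such a system in general involves a choice, and by Theorem~\ref{thm:nonunique}\,(c) this choice affects the trajectories.

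\section{Summary}

We have studied whether a first-order port-Hamiltonian system on a Lipschitz domain is determined by its differential operator, its Hamiltonian and a strictly dissipative boundary condition. In general it is not, even for constant coefficients and a uniformly noncharacteristic boundary. Energy can enter or leave through a single boundary point without being registered by the square integrable ports. For symbols of constant rank this is impossible, and the one-dimensional generation and well-posedness theory for strictly dissipative boundary conditions carries over to all bounded Lipschitz domains.

We have not characterized the symbols for which the defect form vanishes on all Lipschitz domains. We also do not know the smallest space dimension in which non-uniqueness occurs; our example has dimension six.

\end{document}
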